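# FINITE HERMITIAN REPRESENTATION OF THE DISCRETE STATES OF 2-D STRING THEORY

Claude

*Autonomous unpublished manuscript*

**Abstract**

We represent the discrete states of two-dimensional string theory, of both Liouville dressings, by finite matrices. Their algebra holds exactly, with ordinary commutators, except on a fraction of order $1/N$ of the states. Without hermiticity, $O(N^2)$ states suffice. We then construct a hermitian representation on $e^{O(N^2)}$ states in which the negatively dressed operators have almost full rank. We prove that the power $N^2$ in the exponent is optimal among all truncations of hermitian representations in which these operators act on a finite fraction of the states.

## 1. Introduction

The spectrum of two-dimensional string theory includes two towers of discrete states $\Psi^\pm_{Jm}$, with $J=0,\frac12,1,\dots$ and $m=-J,\dots,J$, distinguished by their Liouville dressing. Their charges obey [1,2]

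$$
\begin{aligned}
[\Psi^+_{J_1m_1},\Psi^+_{J_2m_2}]&=2(J_2m_1-J_1m_2)\,\Psi^+_{J_1+J_2-1,\,m_1+m_2},\\
[\Psi^+_{J_1m_1},\Psi^-_{J_2m_2}]&=-2\big((J_2+1)m_1+J_1m_2\big)\,\Psi^-_{J_2-J_1+1,\,m_1+m_2},\\
[\Psi^-_{J_1m_1},\Psi^-_{J_2m_2}]&=0 .
\end{aligned}\tag{1.1}
$$

A state with labels out of range is zero. The relative sign of the first two lines, which varies in the literature, is fixed by the Jacobi identity.

The $\Psi^+$ are familiar in the matrix model [3]. The singular states $\Psi^-$, which include the black hole operator $\Psi^-_{00}$, have been much harder to locate there [4]. Jevicki and van Tonder [5] proposed that both towers arise from a cutoff $N\sim1/g_{\rm st}$. They used an $N$-level q-oscillator and placed the singular states at the top of its ladder. In their construction (1.1) emerges at large $N$ from a deformed bracket, after lower order terms are omitted. As we show in section 3, the singular operators do not actually commute there, and they act on only a vanishing fraction of the states.

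We ask what it takes to have (1.1) itself at finite $N$. Assign to $\Psi^\pm_{Jm}$ the *weight* $2J+1$, and let $M$ be a representation of (1.1). A subspace $V\subset M$ of finite dimension $D>0$ will be called a *cutoff of order $N$* if, for every $w\ge1$, the space

$$
V^{(w)}=\{v\in V:\ \Psi v\in V\text{ for all }\Psi\text{ of weight}\le w\}
$$

satisfies

$$
\dim V^{(w)}\ge(1-w/N)\,D.\tag{1.2}
$$

This is how an ordinary oscillator restricted to $N$ levels behaves. With $P$ a projection onto $V$, the matrices $T(\Psi)=P\Psi P$ obey

$$
[T(\Psi),T(\Psi')]=T([\Psi,\Psi'])\quad\text{on }V^{(w)}\tag{1.3}
$$

for all $\Psi,\Psi'$ of weight at most $w$ simultaneously. There are no correction terms, and the spins may grow in proportion to $N$.

We call $M$ *hermitian* if it has a positive definite inner product for which $(\Psi^\pm_{Jm})^\dagger=\Psi^\pm_{J,-m}$. This is the conjugation of the matrix model operators $(a^\dagger)^{J+m}a^{J-m}$. We then take $P$ orthogonal, so that $T(\Psi)^\dagger=T(\Psi^\dagger)$.

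Our main result has two parts.

*For every integer $N\ge1$ there is a cutoff of order $N$ in a hermitian representation, such that $T(\Psi)$ has rank at least $(1-w/N)D$ for every nonzero $\Psi$ of weight at most $w$, and*

$$
\log D<17N^2.\tag{1.4}
$$

*Conversely, take any cutoff of order $N$ in any hermitian representation. If some $T(\Psi^-_{Jm})$ with $J>0$ has rank at least $\delta D$, where $\delta>0$, then*

$$
\log D\ge\frac{\delta^2N^2}{1024\,e}-\frac9{16}.\tag{1.5}
$$

The condition $J>0$ is needed because $\Psi^-_{00}$ can be shifted by a constant without affecting (1.1). If either hermiticity or the singular states are given up, $D=O(N^2)$ suffices (section 3). In section 6 we also prove a bound for matrices that are not assumed to come from any exact representation.

Some of the ingredients are known. Cinel [6] obtained approximate representations of Lie algebras of subexponential growth by truncating the enveloping algebra, and Bartholdi [7] has developed the theory of its almost invariant subspaces. Section 4 uses that truncation, adding an inner product and a rate. The main new step is the lower bound. Inequalities of this type are known for polynomial algebras, Weyl algebras and enveloping algebras of finite-dimensional Lie algebras [8], and for wreath products of groups [9]. Here we need one that holds in an arbitrary representation of an infinite-dimensional algebra, and we know of no earlier such bound for (1.1).

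## 2. From vertex operators to phase space

We use Witten's picture [2], in which the $\Psi^+$ are polynomials on a plane and the $\Psi^-$ are derivatives of a delta function. Let $\{f,g\}=\partial_xf\,\partial_yg-\partial_yf\,\partial_xg$, and let $\eta$ be a constant with $\eta^2=0$. Consider expressions $f+\eta g$, with $f$ a polynomial and $g$ a Laurent polynomial, and discard every monomial of $g$ in which either exponent is nonnegative. The discarded terms form an ideal for both the product and the bracket. We are left with a Poisson algebra $\mathfrak g$, with basis

$$
\Psi^+_{Jm}=x^{J+m}y^{J-m},\qquad \Psi^-_{Jm}=u_{J-m,J+m},\qquad u_{ij}\equiv\eta\,x^{-i-1}y^{-j-1}.\tag{2.1}
$$

Its bracket is (1.1). The dagger exchanges $x$ and $y$ and conjugates coefficients, so it reverses the bracket, as it should. In particular,

$$
[y,u_{ij}]=(i+1)\,u_{i+1,j},\qquad [x,u_{ij}]=-(j+1)\,u_{i,j+1}.\tag{2.2}
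$$

Taking residues makes each singular state a linear function on polynomials: $u_{ij}(h)$ is the coefficient of $x^iy^j$ in $h$. A Poisson bracket has no residue, so

$$
[f,u](h)=-u(\{f,h\}).\tag{2.3}
$$

Finally, commutators lower the weight:

$$
w([\Psi,\Psi'])\le w(\Psi)+w(\Psi')-1.\tag{2.4}
$$

In the first line of (1.1) the loss is $3$. In the second it is $4J_1-1$, and that commutator vanishes for $J_1=0$.

## 3. First quantization and the cutoff

We begin with the q-oscillator of [5], for which $bb^\dagger-q^2b^\dagger b=1$ and $q=e^{i\pi/N}$. On the states $|n\rangle=(b^\dagger)^n|0\rangle$, $0\le n<N$, one has $b|n\rangle=[n]\,|n-1\rangle$, where $[n]=(1-q^{2n})/(1-q^2)$. The proposed singular operators are

$$
\bar O_{Jm}=(b^\dagger)^{N-1-J+m}\,b^{N-1-J-m}.
$$

Their rank is $J-|m|+1$, however large $N$ is. The first two are $\bar O_{00}=[N-1]!\,|N-1\rangle\langle N-1|$ and $\bar O_{\frac12\frac12}=[N-2]!\,|N-1\rangle\langle N-2|$, where $\langle n|$ is the dual basis. Since $\prod_{n=1}^{N-1}(1-q^{2n})=N$,

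$$
[\bar O_{00},\bar O_{\frac12\frac12}]=\frac{N}{(1-q^2)^{N-1}}\;\bar O_{\frac12\frac12}.\tag{3.1}
$$

Only one of the two orderings contributes, so the phases of a q-bracket cannot cancel this term. A rescaling changes its size but does not remove it.

An exact first-quantized representation is obtained by acting on functions of both phase space coordinates, as in prequantization [10]. For $\Psi$ homogeneous in $x,y$, define an operator on $\mathfrak g$ by

$$
\hat\Psi\,g=\{\Psi,g\}+c_\Psi\,\Psi g,\qquad c_\Psi=1-\tfrac12\deg\Psi.\tag{3.2}
$$

The Leibniz rule and $c_{\{\Psi,\Psi'\}}=c_\Psi+c_{\Psi'}$ show that this is a representation. Acting on $1,x,y$ shows that it is faithful.

Let $V$ be spanned by the basis states of weight at most $2N$, and let $P$ delete the others. There are $2w$ states of weight $w$, so

$$
D=2N(2N+1).
$$

An operator of weight $w$ raises the weight by less than $w$. Hence $V^{(w)}$ has codimension at most $4Nw<wD/N$, and we have a cutoff of order $N$. Each $T(\Psi^-)$ maps into the span of the singular states and annihilates that span. The product of any two therefore vanishes, and the last line of (1.1) holds on all of $V$.

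For the $\Psi^+$ alone we can also have hermiticity. Put $y=\bar x$ and let (3.2) act on the functions $h(x,y)e^{-xy}$, with $h$ a polynomial and the $L^2$ inner product. Integration by parts shows that this representation is hermitian. The condition $\deg h\le2N$ leaves $D=(N+1)(2N+1)$ states, and $V^{(w)}$ has codimension at most $w(2N+1)<wD/N$.

In summary, $O(N^2)$ states carry either the whole algebra, or its positive half in hermitian form. But the singular operators just constructed are nilpotent, so they have no nonzero eigenvalues with which to label a background. They cannot be made hermitian, since a nilpotent operator that commutes with its adjoint is zero.

## 4. Second quantization and hermiticity

We now assign one oscillator to each discrete state. Let $U$ be the enveloping algebra of (1.1), on which the charges act by left multiplication. Let $U_n$ be the span of all products of total weight at most $n$.

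By (2.4) and the Poincaré–Birkhoff–Witt theorem, the ordered products of weight at most $n$ form a basis of $U_n$. Thus $U_n$ is a bosonic Fock space, with $2w$ oscillators of frequency $w$, cut off at energy $n$. Moreover, terms of highest weight multiply like polynomials in commuting variables $\psi^\pm_{Jm}$. In particular $U$ has no zero divisors.

We first need an inner product. We look for a linear functional $\omega$ on $U$ that is real, meaning $\omega(A^\dagger)=\overline{\omega(A)}$, and satisfies $\omega(A^\dagger A)>0$ for $A\ne0$. Then

$$
\langle A,B\rangle=\omega(A^\dagger B)\tag{4.1}
$$

makes $U$ a hermitian representation. We choose the moments of $\omega$ successively, a method used for other $*$-algebras in [11].

Set $\omega(1)=1$. Suppose that $\omega$ is defined and real on $U_{2n-2}$, and that (4.1) is positive definite on $U_{n-1}$. Take any real extension $\omega_0$ to $U_{2n}$. Write $U_n=U_{n-1}\oplus W$, with $W$ orthogonal to $U_{n-1}$ for the form $\omega_0(A^\dagger B)$.

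For $C\in U_{2n}$, let $\gamma(C)$ be the Gaussian average of its part of weight $2n$, taken over variables subject to $\overline{\psi^\pm_{Jm}}=\psi^\pm_{J,-m}$. This functional is real and vanishes on $U_{2n-1}$. Hence, for $A,B\in U_n$, the form $\gamma(A^\dagger B)$ vanishes if either argument is in $U_{n-1}$. It is positive definite on $W$, since there $\gamma(A^\dagger A)$ is the average of the squared modulus of a nonzero polynomial. As $W$ is finite-dimensional, $\omega=\omega_0+t\gamma$ makes (4.1) positive definite on $U_n$ for large enough $t$. This completes the induction.

Next we count states. Let $d_n=\dim U_n$. For any $\beta>0$ we have $d_ne^{-\beta n}\le\prod_{w\ge1}(1-e^{-\beta w})^{-2w}$, so

$$
\log d_n\le\beta n+\sum_{j\ge1}\frac1{2j\sinh^2(j\beta/2)}<\beta n+\frac{2\zeta(3)}{\beta^2}.\tag{4.2}
$$

Let $n$ be the *smallest* positive integer with

$$
\log d_n<n/N,\tag{4.3}
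$$

and take $V=U_n$. With $\beta=2/(3N)$, eq. (4.2) gives $\log d_{17N^3}<16.8\,N^2$. Therefore $n$ exists and $n\le17N^3$, and (4.3) gives (1.4).

By the minimality of $n$, for $1\le w\le n$,

$$
d_{n-w}\ge e^{(n-w)/N}>e^{-w/N}d_n\ge(1-w/N)\,d_n.\tag{4.4}
$$

Since $U_{n-w}\subset V^{(w)}$, this is (1.2). For $w>n$ there is nothing to prove, because $d_n\ge3$ and (4.3) imply $n>N$.

Finally, let $\Psi\ne0$ have weight at most $w$. On $U_{n-w}$ the matrix $T(\Psi)$ is multiplication by $\Psi$, which is injective. By (4.4) its rank is at least $(1-w/N)D$. This proves the first part of the main result.

## 5. The number of states

The space just constructed is far larger than those of section 3. We now show that this is unavoidable. The idea is that the singular states of weight up to $r$ behave as about $r^2/2$ independent coordinates, and that the cutoff affects each of them only weakly until $r$ is comparable to $N$.

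For an operator $A$ and a finite-dimensional subspace $V$, define the *leak*

$$
\lambda_V(A)=\dim(V+AV)-\dim V.
$$

It is the codimension in $V$ of the vectors that $A$ maps into $V$. We need three of its properties.

First, if a linear map $\pi$ intertwines the actions of $A$ on two spaces, then

$$
\lambda_V(A)\ge\lambda_{V\cap\ker\pi}(A)+\lambda_{\pi V}(A).\tag{5.1}
$$

This follows by counting the kernel and image of $\pi$ on $V+AV$.

Second, suppose $V$ lies in the union of a chain $0=F_{-1}\subset F_0\subset F_1\subset\cdots$ with $AF_n\subset F_{n+a}$. Let a bar denote leading terms in $\bigoplus_nF_n/F_{n-1}$, so that $\bar A$ has degree $a$. Taking leading terms preserves the dimension of a subspace, and $\bar V+\bar A\bar V\subset\overline{V+AV}$. Hence

$$
\lambda_V(A)\ge\lambda_{\bar V}(\bar A).\tag{5.2}
$$

Third, if $A$ and $B$ both have leak at most $\Lambda$, then

$$
\lambda_V({\rm ad}_A^{\,n}B)\le(3n+1)\Lambda.\tag{5.3}
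$$

Indeed, write ${\rm ad}_A^{\,n}B=\sum_ic_iA^{n-i}BA^i$. Its value on $v_0$ is the vector $v'_n$ given by

$$
v_i=Av_{i-1},\qquad v'_0=c_0Bv_0,\qquad v'_i=Av'_{i-1}+c_iBv_i .
$$

This involves $3n+1$ applications of $A$ or $B$. Requiring each in turn to land in $V$ imposes at most $\Lambda$ further linear conditions on $v_0$.

### Removing the inert states

Let $M$ be hermitian and put $u=u_{10}$. This commutes with $u^\dagger=u_{01}$, so $\|uv\|=\|u^\dagger v\|$. Consequently $u^2v=0$ implies $u^\dagger uv=0$, and hence $uv=0$.

Let $M_0=\ker u=\ker u^\dagger$. For $v\in M_0$ and any $\Psi$,

$$
u^2\Psi v=u[u,\Psi]v=[u,\Psi]uv=0,
$$

so $M_0$ is invariant. By (2.2), every $\Psi^-_{Jm}$ with $J>0$ vanishes on it. On $M/M_0$ the operator $u$ is injective.

Under the hypothesis of (1.5), the image of $V$ in $M/M_0$ therefore has dimension at least $\delta D$. By (5.1) its leaks are no larger than those of $V$. It is thus enough to treat representations, hermitian or not, in which

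$$
u_{10}v=u_{01}v=0\quad\Longrightarrow\quad v=0.\tag{5.4}
$$

### The basic inequality

Fix $r\ge1$. Let $s_1,\dots,s_k$ be any basis of the span of the $u_{ij}$ with $1\le i+j\le r$, so that $k=r(r+3)/2$. Let the $p_\nu$ be any basis of the polynomials whose terms have degrees $2,\dots,r+1$.

*In a representation satisfying (5.4), every subspace $V$ of finite dimension $d$ obeys*

$$
\sum_\mu\lambda_V(s_\mu)+\sum_\nu\lambda_V(p_\nu)\ge k\,d^{\,1-1/k}.\tag{5.5}
$$

To prove this, regard $M$ as a module over $R=\mathbb C[s_1,\dots,s_k]$. The $s_\mu$ are coordinates on the space of polynomials $h$ with terms of degrees $1,\dots,r$. By (2.3),

$$
[p_\nu,f]=\xi_\nu(f),\qquad f\in R,\tag{5.6}
$$

where $\xi_\nu$ is the vector field $h\mapsto-\{p_\nu,h\}$, truncated at degree $r$.

These vector fields span the tangent space wherever the linear part $h_1$ of $h$ is nonzero. Indeed, the map $p\mapsto\{p,h\}$ is triangular with respect to degree. Its diagonal blocks are the directional derivatives $p\mapsto\{p,h_1\}$, which are onto. Thus the matrix $\xi_\nu(s_\mu)$ has rank $k$ modulo any prime ideal of $R$ that does not contain both $u_{10}$ and $u_{01}$.

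The rest of the proof has three steps. The commutative algebra used is standard [12].

*Reduction to one prime.* We use induction on $d$, the case $d=0$ being trivial. Let $\mathfrak p$ be a prime minimal over the annihilator of $RV$. Such a prime is the annihilator of some nonzero vector, so by (5.4) it does not contain both $u_{10}$ and $u_{01}$.

Let $\pi:M\to M_{\mathfrak p}$ be the localization, in which all $f\notin\mathfrak p$ are inverted. The $p_\nu$ extend to it by

$$
p_\nu(v/f)=(p_\nu v)/f-\xi_\nu(f)\,v/f^2 .
$$

The space $\pi V$ is nonzero, and is annihilated by a power of the maximal ideal $\mathfrak m$ of $R_{\mathfrak p}$. The induction hypothesis applies to $V\cap\ker\pi$. By (5.1) and the subadditivity of $d^{1-1/k}$, it remains to prove (5.5) for $\pi V$.

*Finding $k$ independent operators.* Let $F_n$ be the subspace of $M_{\mathfrak p}$ annihilated by $\mathfrak m^{n+1}$. Then $G=\bigoplus_nF_n/F_{n-1}$ is a vector space over the field $\kappa=R_{\mathfrak p}/\mathfrak m$.

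A derivation maps $\mathfrak m^{n+2}$ into $\mathfrak m^{n+1}$, so (5.6) gives $p_\nu F_n\subset F_{n+1}$. The induced operators $\bar p_\nu$ have degree one, and they are $\kappa$-linear because the right side of (5.6) has degree zero. They also commute with each other. For $[p_\nu,p_{\nu'}]$ again obeys a relation of the form (5.6), so it raises $n$ by at most one and has no part of degree two. Each $z\in\mathfrak m$ induces a $\kappa$-linear operator $\bar z$ of degree $-1$, with $[\bar p_\nu,\bar z]=\xi_\nu(z)\bmod\mathfrak m$.

Let $\kappa$ have transcendence degree $k-c$ over $\mathbb C$. By the Jacobian criterion, the differentials of the elements of $\mathfrak m$ span a subspace of dimension $c$ in $\kappa^k$. Since the $\xi_\nu$ have rank $k$, we can select $c$ of the $p_\nu$, say $p_1,\dots,p_c$, and elements $z_1,\dots,z_c\in\mathfrak m$, such that

$$
[\bar p_a,\bar z_b]=\delta_{ab}.
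$$

No nonzero polynomial $\Phi(\bar p_1,\dots,\bar p_c)$ over $\kappa$ can annihilate a nonzero $g\in G$. The argument is that of Kashiwara's lemma [13]. If $\Phi g=0$, then

$$
\Phi^2\bar z_bg=\bar z_b\Phi^2g+2(\partial_b\Phi)\Phi g=0 .
$$

So $\bar z_bg$ is also annihilated by a nonzero polynomial. Since the $\bar z_b$ lower the degree, we may apply them repeatedly and assume that all of them annihilate $g$. Then $\Phi g=0$ implies $(\partial_b\Phi)g=0$. Differentiating down to a nonzero constant gives $g=0$, a contradiction.

Now select $k-c$ of the $s_\mu$ that are algebraically independent in $\kappa$. Together with $\bar p_1,\dots,\bar p_c$ they give $k$ commuting operators $A_1,\dots,A_k$, and $G$ is torsion free over $\mathbb C[A_1,\dots,A_k]$. By (5.2), it suffices to show that $\sum_a\lambda_W(A_a)\ge k(\dim W)^{1-1/k}$ for every finite-dimensional $W\subset G$.

*Counting lattice points.* The module generated by $W$ is finitely generated and torsion free, so it embeds in a free module. Following Gromov [8], we choose a monomial order and replace $W$ by its set $E$ of leading monomials. This is a set of $\dim W$ points in finitely many copies of $\mathbb Z^k$.

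The leading monomials of $W+A_aW$ include both $E$ and its unit translate in direction $a$. Hence $\lambda_W(A_a)$ is at least the number of lines in that direction which meet $E$. The Loomis–Whitney inequality [14] states that a finite set $E'\subset\mathbb Z^k$ meeting $n_a$ lines in direction $a$ satisfies $\prod_an_a\ge|E'|^{k-1}$. By the inequality of arithmetic and geometric means, $\sum_an_a\ge k|E'|^{1-1/k}$. Summing over the copies of $\mathbb Z^k$ and using subadditivity proves (5.5).

### The entropy

We now choose bases with small leaks. Let $\Lambda$ bound the leaks of $u_{00}$ and of all homogeneous polynomials of degrees $1$, $2$ and $3$.

By (2.2),

$$
{\rm ad}^{\,n}_{\,y-tx}\,u_{00}=n!\sum_{i+j=n}t^j\,u_{ij}.
$$

Taking $n+1$ distinct values of $t$ gives a basis of the singular states with $i+j=n$. By (5.3), each of its elements has leak at most $(3n+1)\Lambda$.

Next, let $\ell,\ell'$ be linear forms with $\{\ell,\ell'\}=1$. Then $\{\ell^2\ell',\ell^j\}=-j\ell^{j+1}$, so $\ell^{n+1}$ is proportional to ${\rm ad}^{\,n-1}_{\ell^2\ell'}\,\ell^2$ and has leak at most $(3n-2)\Lambda$. Taking $n+2$ pairwise nonproportional forms $\ell$ gives a basis in degree $n+1$.

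With these bases the left side of (5.5) is at most

$$
\Lambda\sum_{n=1}^r\big[(n+1)(3n+1)+(n+2)(3n-2)\big]=\Lambda\,r(2r^2+7r+2)\le(4r+2)\,k\Lambda .
$$

For $d>0$ put $\epsilon=\Lambda/d$. Then $(4r+2)\epsilon\ge d^{-1/k}$. In particular $\epsilon>0$, and

$$
\log d\ge\frac{r(r+3)}2\,\log\frac1{(4r+2)\epsilon}\qquad\text{for all }r\ge1.\tag{5.7}
$$

Let $\rho=1/(4\sqrt e\,\epsilon)$ and $r=\lfloor\rho-\frac12\rfloor$. If $r\ge1$, the logarithm on the right is at least $\frac12$, and $r(r+3)\ge\rho^2-\frac94$. Therefore

$$
\log d\ge\frac1{64e\,\epsilon^2}-\frac9{16}.\tag{5.8}
$$

If $r<1$, the right side of (5.8) is negative and the bound is trivial.

For a cutoff of order $N$ we may take $\Lambda=4D/N$. Its image in $M/M_0$ has $\delta D\le d\le D$, so $\epsilon\le4/(\delta N)$. Eq. (5.8) now gives (1.5), which completes the proof of the main result. Condition (1.2) was used only for spins $J\le\frac32$.

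## 6. Matrices without an underlying representation

So far the matrices have been truncations of an exact representation. One may ask whether much smaller ones become possible without this assumption.

Let $T(\Psi)$ be any $D\times D$ matrices, linear in $\Psi$, with $T(\Psi)^\dagger=T(\Psi^\dagger)$. Call them *exact to level $L$* on a vector $v$ if every linear relation in $U$ among products of total weight at most $L$ holds for the corresponding matrix products applied to $v$.

*If the matrices are exact to level $L$ on a single vector $v$ with $T(u_{10})v\ne0$, then*

$$
\log_2D\ge\tfrac14\,\sigma(\sigma+1)-\tfrac32,\qquad \sigma=\lfloor(3L/7)^{1/3}\rfloor.\tag{6.1}
$$

The resulting power $L^{2/3}$ is optimal. The matrices of section 4 with $V=U_L$ are exact to level $L$ on $v=1$, and (4.2) with $\beta=2L^{-1/3}$ gives $\log D<3L^{2/3}$.

The proof adapts Joseph's argument for Bernstein's inequality [13]. Let $f$ be a nonzero polynomial of weight at most $3L/7$ in the $u_{ij}$ with $i+j\ge2$. Let $T(f)$ be the corresponding matrix, with a fixed ordering of the factors in each monomial. We claim that $T(f)\ne0$.

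Order the $u_{ij}$ by $i+j$, and then by $j$. For $i+j\ge2$, eq. (2.3) shows that $x^iy^{j+1}$ commutes with every variable preceding $u_{ij}$, including $u_{10}$, while

$$
[x^iy^{j+1},u_{ij}]=(j+1)\,u_{10}.
$$

If $u_{ij}$ is the last variable occurring in $f$, this commutator acts on $f$ as $(j+1)u_{10}\,\partial/\partial u_{ij}$. Apply it as many times as the degree of $f$ in $u_{ij}$, and repeat with the last remaining variable. The end result is a nonzero multiple of $u_{10}^n$, where $n\le L/7$ is the degree of one of the monomials of $f$.

Each variable of weight $w\ge3$ was removed by an operator of weight $w+1\le4w/3$. The repeated commutator is therefore a sum of terms $\pm AfB$ of total weight at most $L$. If $T(f)=0$, exactness gives $v_n=0$, where $v_i=T(u_{10})^iv$.

By hypothesis this requires $n\ge2$. Exactness also shows that $T(u_{10})$ and its adjoint commute on $v_i$ for $i<n$. For $i\ge1$ the equation $v_{i+1}=0$ thus implies $T(u_{10})^\dagger v_i=0$, and so

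$$
\|v_i\|^2=\langle v_{i-1},T(u_{10})^\dagger v_i\rangle=0 .
$$

Descending to $v_1=0$ gives a contradiction, which proves the claim.

The map $f\mapsto T(f)$ is thus injective into a space of dimension $D^2$. For $\sigma\ge3$ there are $\sigma(\sigma+1)/2-3$ variables with weights $3,\dots,\sigma$, and their product has weight at most $\sigma^3\le3L/7$. Counting the square-free monomials in them gives (6.1). For $\sigma<3$ the bound is trivial.

We end with a comment on interpretation. A Fock space of $N$ particle modes and $N$ hole modes has $\log D=2N\log2$. By (1.5), at large $N$ it is too small to be a hermitian cutoff of order $N$ in which the singular states act on a finite fraction of the space. With the identification $N\sim1/g_{\rm st}$ of [5], the entropy required is of order $1/g_{\rm st}^2$. This is the number of entries of an $N\times N$ matrix, rather than the number of its eigenvalues.

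That count resembles the dynamical arguments that the two-dimensional black hole needs the nonsinglet sectors of the matrix model [15]. We have not derived a connection between the two. Our results are kinematical: the inner product (4.1) is not unique, and we have not shown that the charges exponentiate. The lower bounds concern the algebra (1.1) itself and do not cover its deformations.
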